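\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vora}{\mathrm{VR}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Kolmogorov widths, absolute widths, and extension of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, non-probabilistic proof of the theorem of Oikhberg and
Ostrovskii on spaces in which Kolmogorov widths can be much larger than
absolute widths. The same method gives a short proof of its
finite-dimensional version, with a better exponent.
\end{abstract}

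\tableofcontents

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $\ball(X)$, and let
$K\subset X$ be compact.

\begin{definition}
{\rm The {\it Kolmogorov $n$-width} $d_n(K,X)$ is the infimum of those $r>0$
for which $K\subset G+r\ball(X)$ for some subspace $G\subset X$ with
$\dim G\le n$. The {\it absolute $n$-width} $d_n^a(K)$ is the infimum of
$d_n(K,W)$ over all Banach spaces $W$ containing $X$ isometrically.}
\end{definition}

These notions come from \cite{Kol36} and \cite{Ism74}, respectively.
Tikhomirov \cite[\S7]{Tik60} observed that enlarging the ambient space can
decrease a width, and Ostrovskii \cite{Ost10} showed that the $n$-width can
drop by a factor of order $\sqrt n$. Oikhberg and Ostrovskii then proved that
unbounded drops occur in a wide class of spaces. The class is described by the
{\it volume ratio}
\[
\vora(Z)=\big(\vol(\ball(Z))/\vol(\mathcal E)\big)^{1/m}
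\]
of an $m$-dimensional space $Z$, where $\mathcal E$ is the ellipsoid of
largest volume in $\ball(Z)$.

\begin{theorem}[{\cite[Theorem 5.1]{OO13}}]\label{T:main}
Suppose that $X$ has uniformly complemented finite-dimensional subspaces
$X_j$ such that $\dim X_j\to\infty$ and, for some $\gamma\in[0,1/2)$,
\[
\liminf_{j\to\infty}\frac{\vora(X_j)}{(\dim X_j)^\gamma}=0 .
\]
Then there are compact sets $K_n\subset X$ with
$\lim_{n\to\infty}d_n^a(K_n)/d_n(K_n,X)=0$.
\end{theorem}

\begin{remark}
{\rm The definition of $\vora$ printed in \cite{OO13} omits the exponent
$1/m$, although the computations there use it. Omitting it only makes the
hypothesis more restrictive, so our proofs cover both readings.}
\end{remark}

The only earlier proof known to us is the original one. It derives
Theorem~\ref{T:main} from a finite-dimensional result (Theorem~\ref{T:finite}
below), in which the compact set is a random polytope in the style of Gluskin
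\cite{Glu81}. The upper bound for the absolute width uses Kashin's theorem
\cite{Kas77} and a theorem on random sections \cite{LPT06}. The lower bound for
the width must exclude every $n$-dimensional subspace. This takes a small ball
estimate, a net in the Grassmann manifold, and a perturbation argument.

Our observation is that there is no need to exclude every subspace. One can
stretch the compact set along $n$ prescribed directions while keeping its
absolute $n$-width at most $1$. In the limit, a good approximating subspace has
to be the span of these directions. What remains is a linear extension problem,
and the Cauchy--Binet formula settles it.
\medskip

Section~\ref{s:ext} contains the stretching argument, and Section~\ref{s:vr}
completes the proof of Theorem~\ref{T:main}. These two sections use neither
probability nor Kashin's theorem. In Section~\ref{s:finite} we recover the
finite-dimensional result as well. Section~\ref{s:bounded} is a by-product: it
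identifies the infinite-dimensional spaces for which the conclusion of
Theorem~\ref{T:main} holds. No result of \cite{OO13} is used in
Sections~\ref{s:ext}--\ref{s:finite}.
\medskip

We write $\ball_p^m$ for the unit ball of $\ell_p^m$. An $m$-dimensional space
$Z$ is always identified with $\R^m$ so that $\mathcal E=\ball_2^m$. Then
\begin{equation}\label{E:john}
\ball_2^m\subset\ball(Z)\qquad\text{and}\qquad
\vol(\ball(Z))^{1/m}\le \vora(Z)\sqrt{2\pi e/m}.
\end{equation}
The inequality holds because
$(2\pi)^{m/2}=\int e^{-\|x\|_2^2/2}\,dx\ge e^{-m/2}\vol(\sqrt m\,\ball_2^m)$.

\section{Absolute widths and extension of operators}\label{s:ext}

The gap between the two kinds of widths is measured by the following quantity.

\begin{definition}
{\rm For $n\in\N$, let $\rho_n(X)$ be the supremum of $d_n(K,X)$ over all
compact convex symmetric sets $K\subset X$ with $d_n^a(K)\le1$.}
\end{definition}

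It is known that $\rho_n(X)=O(\sqrt n)$, see \cite[Proposition 4.3]{OO13} and
\cite[Theorem 2.1]{DPSW26}. We seek lower bounds, so in any case we may assume
that $\rho_n(X)$ is finite. Upper bounds are usually obtained from projections
of small norm. The next lemma goes in the opposite direction.

\begin{lemma}\label{L:ext}
Let $Y$ and $Z$ be finite-dimensional normed spaces, and let $H\subset Y$ be a
subspace of codimension at most $n$. Let $u:H\to X$ and $q:X\to Z$ be bounded
operators with $\dim\ker q\ge n$. Then $qu$ has an extension $S:Y\to Z$ with
\[
\|S\|\le\rho_n(X)\,\|q\|\,\|u\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|=1$ and, after enlarging $Y$ by a direct summand, that
$\dim Y/H=n$. Choose $y_1,\dots,y_n\in\ball(Y)$ spanning a complement of $H$.
Choose linearly independent $f_1,\dots,f_n\in\ker q$ and biorthogonal
functionals $f_1^*,\dots,f_n^*\in X^*$. For $t\in\N$ define $T_t:Y\to X$ by
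\[
T_t|_H=u,\qquad T_ty_i=tf_i\quad(1\le i\le n),
\]
and let $K_t=T_t(\ball(Y))$.

We first check that $d_n^a(K_t)\le1$. Embed $X$ isometrically into some
$\ell_\infty(\Gamma)$. Applying the Hahn--Banach theorem in each coordinate,
extend $u$ to $v:Y\to\ell_\infty(\Gamma)$ with $\|v\|=1$. The operator $T_t-v$
vanishes on $H$, so its range has dimension at most $n$. Every point of $K_t$
is within distance $1$ of this range.

Consequently, with $r_t=\rho_n(X)+1/t$, there is a subspace $G_t\subset X$ such
that
\begin{equation}\label{E:approx}
\dim G_t\le n\qquad\text{and}\qquad K_t\subset G_t+r_t\ball(X).
\end{equation}
Since $tf_i\in K_t$, there are $g_{i,t}\in G_t$ with
$\|g_{i,t}-f_i\|\le r_t/t$. Hence the operators
\[
U_tx=x+\sum_{i=1}^n f_i^*(x)(g_{i,t}-f_i)\qquad(x\in X)
\]
converge in norm to the identity. For large $t$ the operator $U_t$ is
invertible, so the $n$ vectors $g_{i,t}=U_tf_i$ form a basis of $G_t$. Thus
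$q_t=qU_t^{-1}$ vanishes on $G_t$, and $q_t\to q$ in norm. Applying $q_t$ to the
inclusion in \eqref{E:approx}, we get
\[
\|q_tT_t\|\le r_t\|q_t\|\longrightarrow\rho_n(X)\|q\|,
\qquad\text{while}\qquad q_tT_t|_H=q_tu\longrightarrow qu .
\]
The operators from $Y$ to $Z$ form a finite-dimensional space, so the bounded
sequence $(q_tT_t)$ has a cluster point. This is the required $S$.
\end{proof}

\begin{remark}
{\rm The sets $K_t$ have two close predecessors. Images of unit balls under
projections with $n$-dimensional kernels appear in \cite{Ost10} and in the
program outlined at the end of \cite[Section 5]{OO13}. The ``skew cylinder'' of
\cite[Proposition 3.4]{OO13} uses one extra direction to relate $1$-widths to
the Jung constant. The step added here is the passage to the limit
$t\to\infty$.}
\end{remark}

\section{Spaces with complemented subspaces of small volume ratio}\label{s:vr}

Theorem~\ref{T:main} follows from Lemma~\ref{L:ext} and an estimate for
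factorizations through $\ell_\infty^N$. Bounds for projection constants in terms
of volume ratios are known, see Gordon, Meyer and Pajor \cite{GMP96}. We claim
no novelty for the following one, and prove it for completeness.

\begin{lemma}\label{L:det}
Let $\dim Z=m$. Suppose that $J:Z\to\ell_\infty^N$ and $S:\ell_\infty^N\to Z$
satisfy $\|J\|\le1$ and $SJ=I_Z$. Then $\|S\|\ge\sqrt m/(3\vora(Z))$.
\end{lemma}

\begin{proof}
For an $m$-element set $I\subset\{1,\dots,N\}$, let $J_I$ and $S_I$ be the
square matrices formed by the corresponding rows of $J$ and columns of $S$. We
use the classical formula for the volume of a zonotope (see \cite{She74}),
\[
\vol(S(\ball_\infty^N))=2^m\sum_{|I|=m}|\det S_I| .
\]
Since $\ball_2^m\subset\ball(Z)$, the rows of $J$ have Euclidean norm at most
$1$. So $|\det J_I|\le1$ by Hadamard's inequality. The Cauchy--Binet formula,
the inclusion $S(\ball_\infty^N)\subset\|S\|\ball(Z)$ and \eqref{E:john} now
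give
\[
1=\sum_{|I|=m}\det S_I\det J_I\le 2^{-m}\vol(S(\ball_\infty^N))
\le\Big(\|S\|\,\vora(Z)\sqrt{\frac{\pi e}{2m}}\Big)^m .
\]
It remains to note that $\sqrt{\pi e/2}<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $P_j$ be projections of $X$ onto $X_j$ with $\|P_j\|\le C$. Their kernels
are infinite-dimensional, because $X$ is. Fix $j$. A finite $1/2$-net in the
unit sphere of $X_j^*$ gives an operator $J:X_j\to\ell_\infty^N$ with
$\|x\|/2\le\|Jx\|\le\|x\|$ for all $x\in X_j$.

For $n\ge N$, apply Lemma~\ref{L:ext} with
\[
Y=\ell_\infty^N,\qquad H=J(X_j),\qquad u=J^{-1},\qquad Z=X_j,\qquad q=P_j .
\]
It yields $S:\ell_\infty^N\to X_j$ with $SJ=I_{X_j}$ and
$\|S\|\le2C\rho_n(X)$. By Lemma~\ref{L:det},
\[
\liminf_{n\to\infty}\rho_n(X)\ge\frac{\sqrt{\dim X_j}}{6C\,\vora(X_j)} .
\]
By hypothesis, the right-hand side is unbounded in $j$. Hence
$\rho_n(X)\to\infty$. In other words, there are compact sets $K_n\subset X$ with
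$d_n^a(K_n)\le1$ and $d_n(K_n,X)\to\infty$.
\end{proof}

\begin{remark}
{\rm The proof works for $\gamma=1/2$ as well.}
\end{remark}

\section{The finite-dimensional theorem}\label{s:finite}

Our proof of Theorem~\ref{T:main} bypasses the following result, in which the
index of the width is proportional to the dimension. We now show that it, too,
follows quickly from Lemma~\ref{L:ext}.

\begin{theorem}[{\cite[Theorem 5.2]{OO13}}]\label{T:finite}
Let $0\le\gamma<\sigma<1/2$, and let $A\ge5$ be an integer such that
\begin{equation}\label{E:A}
\frac{A-2}{2(A+1)}\ge\gamma\frac{A}{A-1}+(\sigma-\gamma).
\end{equation}
There is $N_0$ such that, for $n\ge N_0$, every $An$-dimensional space $X$ with
$\vora(X)\le n^\gamma$ contains a compact symmetric set $K$ with
$d_n^a(K)\le1$ and $d_n(K,X)\ge n^{\sigma-\gamma}$.
\end{theorem}

In \cite{OO13} the number $n$ is even, and the bound for $d_n^a(K)$ is a
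constant depending on $A$. We prove a stronger estimate.

\begin{proposition}\label{P:finite}
Let $A\ge2$ be an integer and $\theta=A/(A-1)$. There is $c_A>0$ such that, for
every $n\in\N$ and every $An$-dimensional space $X$,
\[
\rho_n(X)\ge c_A\sqrt n\,\vora(X)^{-\theta^2}.
\]
\end{proposition}

Put $m=An$ and $k=m-n$. We need two classical facts, versions of which also
enter the original proof.

\begin{itemize}
\item[(a)] Kashin's theorem (\cite{Kas77}, see also \cite[Chapter 6]{Pis89}):
there is a $k$-dimensional subspace $H\subset\R^m$ on which
$\|x\|_2\le C_Am^{-1/2}\|x\|_1$, where $C_A$ depends only on $A$.
\item[(b)] An $m\times m$ matrix $G$ with independent standard normal entries
satisfies $\mathbb E\|G:\ell_2^m\to\ell_2^m\|\le2\sqrt m$ (see
\cite[Theorem II.13]{DS01}).
\end{itemize}

As in Gluskin's method \cite{Glu81}, we compare volumes of sets of matrices.
Here, however, only one fixed subspace is involved.

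\begin{proof}[Proof of Proposition \ref{P:finite}]
Let $V=\vora(X)$. In the space $\R^{m^2}$ of $m\times m$ matrices consider
\[
Q=\{T:\|T:\ell_2^m\to\ell_2^m\|\le1\},\qquad
D=\{T:\text{all columns of $T$ lie in }\ball(X)\}.
\]
By \eqref{E:john}, $Q\subset D$ and $\vol(D)\le(V\sqrt{2\pi e/m})^{m^2}$. By (b)
and Markov's inequality, $G\in4\sqrt m\,Q$ with probability at least $1/2$. The
density of $G$ is at most $(2\pi)^{-m^2/2}$, so
$\vol(Q)\ge\frac12\big(\sqrt{2\pi}/(4\sqrt m)\big)^{m^2}$.

Take a maximal family $T_1,\dots,T_L\in D$ with $T_i-T_j\notin Q$ for $i\ne j$.
The sets $T_i+Q$ cover $D$. The sets $T_i+\frac12Q$ are disjoint and lie in
$\frac32D$. Therefore
\begin{equation}\label{E:cover}
L\le3^{m^2}\frac{\vol(D)}{\vol(Q)}\le2(12\sqrt e\,V)^{m^2}\le(40V)^{m^2}.
\end{equation}

Let $H$ be as in (a), and let $P$ be the orthogonal projection onto $H$. The
linear map $\Phi(T)=PT|_H$ takes $\R^{m^2}$ onto the $k^2$-dimensional space of
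operators on $H$. We claim that
\begin{equation}\label{E:incl}
\Phi(Q)\subset\ep\,\Phi(D),\qquad\text{where }\ \ep=C_A\rho_n(X)/\sqrt m .
\end{equation}
Indeed, view $H$ as a subspace of $Y=\ell_1^m$, and let $Z$ be the linear space
$H$ with the unit ball $P(\ball(X))$. Then $q=P:X\to Z$ has norm $1$ and an
$n$-dimensional kernel. If $T\in Q$, then $u=T|_H:H\to X$ has norm at most
$C_A/\sqrt m$, by (a) and \eqref{E:john}. So Lemma~\ref{L:ext} extends $\Phi(T)$
to an operator $S:\ell_1^m\to Z$ with $\|S\|\le\ep$. The columns of $S$ have the
form $\ep Px_i$ with $x_i\in\ball(X)$. The matrix $T'$ with columns $x_i$ belongs
to $D$, and $\Phi(T)=\ep\,\Phi(T')$. This proves \eqref{E:incl}.

It follows that $\Phi(Q)$ is covered by $L$ translates of $\ep\,\Phi(Q)$.
Comparing $k^2$-dimensional volumes gives $L\ep^{k^2}\ge1$. Since $m/k=\theta$,
\eqref{E:cover} yields $\ep\ge(40V)^{-\theta^2}$, which is the assertion.
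\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
Proposition~\ref{P:finite} gives $\rho_n(X)\ge c_An^{1/2-\gamma\theta^2}$. By
\eqref{E:A} and the inequality $\gamma<1/2$,
\[
\Big(\frac12-\gamma\theta^2\Big)-(\sigma-\gamma)
\ge\frac{3}{2(A+1)}-\frac{\gamma A}{(A-1)^2}
>\frac{(2A-1)(A-3)}{2(A+1)(A-1)^2}>0 .
\]
Hence $\rho_n(X)>n^{\sigma-\gamma}$ for all $n\ge N_0$, where $N_0$ depends only
on $A$.
\end{proof}

\section{Spaces for which the ratio of widths to absolute widths is
bounded}\label{s:bounded}

Recall that $X$ is an {\it $\mathcal L_{\infty,\lambda}$-space} if each of its
finite-dimensional subspaces lies in a finite-dimensional subspace $F\subset X$
with $d(F,\ell_\infty^{\dim F})\le\lambda$. It is an {\it
$\mathcal L_\infty$-space} if this holds for some $\lambda$, and an {\it
$\mathcal L_{\infty,1+}$-space} if it holds for all $\lambda>1$.

By \cite[Proposition 2.2]{OO13}, $\rho_n(X)\le\lambda$ for every
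$\mathcal L_{\infty,\lambda}$-space. Problems 2.5 and 2.6 of \cite{OO13} ask for
converse statements. For infinite-dimensional spaces, Lemma~\ref{L:ext} answers
both in the affirmative.

\begin{proposition}\label{P:char}
Suppose that $X$ is infinite-dimensional and
$\lambda=\liminf_n\rho_n(X)<\infty$. Then $X$ is an $\mathcal L_\infty$-space.
If $\lambda\le1$, then $X$ is an $\mathcal L_{\infty,1+}$-space.
\end{proposition}

\begin{proof}
We use a standard compactness argument, compare \cite{Lin64}. Embed $X$
isometrically into $W=\ell_\infty(\Gamma)$. Let $Y\subset W$ and $M\subset X^*$
be finite-dimensional. Lemma~\ref{L:ext} applies, for all large $n$, to the
inclusion $u:Y\cap X\to X$ and the canonical map $q:X\to M^*$. Passing to a
cluster point, we get $S_{Y,M}:Y\to M^*$ of norm at most $\lambda$ such that
$\langle S_{Y,M}x,f\rangle=f(x)$ for $x\in Y\cap X$ and $f\in M$.

Order the pairs $(Y,M)$ by inclusion, and take an ultrafilter $\mathcal U$
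refining the order filter. The formula
$(\Lambda f)(w)=\lim_{\mathcal U}\langle S_{Y,M}w,f\rangle$ defines a linear map
$\Lambda:X^*\to W^*$ with $\|\Lambda\|\le\lambda$ and $(\Lambda f)|_X=f$. Thus
$\Lambda^*$ is a projection of norm at most $\lambda$ from the $1$-injective
space $W^{**}$ onto $X^{**}$. So $X^{**}$ is $\lambda$-injective.

A space with an injective bidual is an $\mathcal L_\infty$-space \cite{LR69}. If
the bidual is $1$-injective, then $X^*$ is isometric to an $L_1(\mu)$-space
\cite{Gro55}, and hence $X$ is an $\mathcal L_{\infty,1+}$-space \cite{LL66}.
\end{proof}

In particular, an infinite-dimensional space satisfies the conclusion of
Theorem~\ref{T:main} if and only if it is not an $\mathcal L_\infty$-space.

\begin{thebibliography}{DPSW26}

\bibitem[DS01]{DS01} K.\,R.~Davidson, S.\,J.~Szarek, Local operator theory,
random matrices and Banach spaces, in: {\it Handbook of the Geometry of Banach
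Spaces}, Vol.~I, North-Holland, 2001, 317--366.

\bibitem[DPSW26]{DPSW26} R.~DeVore, G.~Petrova, J.\,W.~Siegel, P.~Wojtaszczyk,
Constrained Kolmogorov widths, arXiv:2606.28587.

\bibitem[Glu81]{Glu81} E.\,D.~Gluskin, The diameter of the Minkowski compactum
is roughly equal to $n$, {\it Funct. Anal. Appl.} {\bf 15} (1981), 57--58.

\bibitem[GMP96]{GMP96} Y.~Gordon, M.~Meyer, A.~Pajor, Ratios of volumes and
factorization through $\ell_\infty$, {\it Illinois J. Math.} {\bf 40} (1996),
91--107.

\bibitem[Gro55]{Gro55} A.~Grothendieck, Une caract\'erisation
vectorielle-m\'etrique des espaces $L^1$, {\it Canad. J. Math.} {\bf 7} (1955),
552--561.

\bibitem[Ism74]{Ism74} R.\,S.~Ismagilov, Diameters of sets in normed linear
spaces and the approximation of functions by trigonometric polynomials,
{\it Russian Math. Surveys} {\bf 29} (1974), no.~3, 169--186.

\bibitem[Kas77]{Kas77} B.\,S.~Kashin, The widths of certain finite-dimensional
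sets and classes of smooth functions, {\it Izv. Akad. Nauk SSSR Ser. Mat.}
{\bf 41} (1977), 334--351.

\bibitem[Kol36]{Kol36} A.~Kolmogoroff, \"Uber die beste Ann\"aherung von
Funktionen einer gegebenen Funktionenklasse, {\it Ann. of Math.} {\bf 37}
(1936), 107--110.

\bibitem[LL66]{LL66} A.\,J.~Lazar, J.~Lindenstrauss, On Banach spaces whose
duals are $L_1$ spaces, {\it Israel J. Math.} {\bf 4} (1966), 205--207.

\bibitem[Lin64]{Lin64} J.~Lindenstrauss, Extension of compact operators,
{\it Mem. Amer. Math. Soc.} {\bf 48} (1964).

\bibitem[LR69]{LR69} J.~Lindenstrauss, H.\,P.~Rosenthal, The $\mathcal L_p$
spaces, {\it Israel J. Math.} {\bf 7} (1969), 325--349.

\bibitem[LPT06]{LPT06} A.\,E.~Litvak, A.~Pajor, N.~Tomczak-Jaegermann, Diameters
of sections and coverings of convex bodies, {\it J. Funct. Anal.} {\bf 231}
(2006), 438--457.

\bibitem[OO13]{OO13} T.~Oikhberg, M.\,I.~Ostrovskii, Dependence of Kolmogorov
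widths on the ambient space, {\it Zh. Mat. Fiz. Anal. Geom.} {\bf 9} (2013),
no.~1, 25--50. Statement numbers refer to arXiv:1205.0095.

\bibitem[Ost10]{Ost10} M.\,I.~Ostrovskii, Asymptotic properties of Kolmogorov
widths, {\it Bull. Aust. Math. Soc.} {\bf 82} (2010), 71--77.

\bibitem[Pis89]{Pis89} G.~Pisier, {\it The Volume of Convex Bodies and Banach
Space Geometry}, Cambridge University Press, 1989.

\bibitem[She74]{She74} G.\,C.~Shephard, Combinatorial properties of associated
zonotopes, {\it Canad. J. Math.} {\bf 26} (1974), 302--321.

\bibitem[Tik60]{Tik60} V.\,M.~Tikhomirov, Diameters of sets in function spaces
and the theory of best approximations, {\it Russian Math. Surveys} {\bf 15}
(1960), no.~3, 75--111.

\end{thebibliography}

\end{document}
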